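\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\rt}{\varnothing}
\newcommand{\pp}{\underline{p}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\emb}{\operatorname{emb}}

\title{A Short Proof of the Local Limit Theorem\\ for the Random Degree Constrained Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of R\'ath, Sz\H{o}ke and Warnke that the random degree constrained process on high degree almost regular host graphs converges locally in probability to the same process on the Poisson weighted infinite tree. The whole history of a neighborhood is certified by one finite labelled tree, whose limit law has an explicit density. On the host graph it then suffices to count certificates from below. As a supplement, we show that the critical time of the random $d$-process exceeds $1/2$ for every $d\ge3$, and we rederive its asymptotics.
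\end{abstract}

\section{Introduction}

In this paper we revisit the local limit of the random degree constrained process (RDCP). Here the edges of a host graph are offered in random order, and an edge is accepted whenever both of its endpoints are still below their degree constraints. A complete host graph with all constraints equal to $d$ gives the random $d$-process studied by Ruci\'nski and Wormald~\cite{RW}.

R\'ath, Sz\H{o}ke and Warnke~\cite[Theorem~1.12]{RSW} found the local limit of the RDCP for all almost regular host graphs of growing degree. Their proof couples an exploration of the host graph to a branching random walk, and bounds the probability of each way in which the coupling can fail. We count only the outcomes in which nothing goes wrong. Their limiting probabilities add up to one, so no failure has to be estimated.

Our contributions are the following.
\begin{enumerate}[label=(\arabic*)]
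\item \textbf{Local Weak Convergence:} We prove the local limit theorem of~\cite{RSW} in full generality; see Theorem~\ref{thm:main}. The proof uses no exploration, coupling, truncation or differential equation. A single computation covers all times, including the final graph, and gives convergence in probability.
\item \textbf{Critical Time:} In a supplement that is not needed for~(1), we study the critical time by counting paths in the limit tree; see Theorem~\ref{thm:tc}. This replaces the spectral analysis behind the second main result of~\cite{RSW}.
\end{enumerate}

Sections~\ref{ss:rdcp} and~\ref{ss:pwit} introduce the process and its limit. Sections~\ref{ss:lwc} and~\ref{ss:tc} state the results, and Section~\ref{ss:related} discusses earlier proofs and the ideas that we borrow.

\subsection{Random degree constrained process (RDCP)}\label{ss:rdcp}

The host graphs are those of~\cite{RSW}, where the following notion is taken from~\cite{NP}.

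\begin{definition}[High degree almost regularity]\label{def:hdar}
Finite, simple, connected graphs $G^n$ form a \textbf{high degree almost regular} sequence if there are $r_n\to\infty$ and non-negative $a_n,b_n,c_n\to0$ such that, for all large~$n$,
\begin{enumerate}[label=(\alph*)]
\item the fraction of vertices with degree outside $(1\pm b_n)r_n$ is at most $a_n$, and
\item the average degree lies in $(1\pm c_n)r_n$.
\end{enumerate}
\end{definition}

We will run the process on several different graphs, so we first define it deterministically.

\begin{definition}[Closed sets and networks]\label{def:network}
Consider a countable simple graph with distinct edge \textbf{labels} $x_e>0$ and vertex \textbf{constraints} $d(v)\in\mathbb{N}_+$. Write $f\prec e$ if the edges $f$ and $e$ share a vertex and $x_f<x_e$. An edge set $W$ is \textbf{closed} if $f\prec e\in W$ implies $f\in W$. The \textbf{past} of an edge set is the smallest closed set containing it. We call the labelled graph a \textbf{network} if every edge has a finite past.
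\end{definition}

We identify an edge set with the subgraph that it forms, keeping the labels and constraints.

\begin{definition}[RDCP on a network]\label{def:rdcp}
An edge $e$ is \textbf{accepted} if and only if each endpoint $v$ of $e$ lies in fewer than $d(v)$ accepted edges with label less than $x_e$. The RDCP graph at time $t\in[0,\infty]$ consists of all vertices and of the accepted edges with label at most $t$. For $t=\infty$ it is called the \textbf{final graph}. A vertex $v$ is \textbf{saturated} if its degree in the final graph is $d(v)$.
\end{definition}

The rule for $e$ refers only to edges $f\prec e$, and these have smaller pasts than $e$. So it determines the accepted edges uniquely, by induction. No vertex $v$ lies in more than $d(v)$ accepted edges.

Let $\pp=(p_k)_{k\ge1}$ be any probability distribution on $\mathbb{N}_+$. Give the vertices of $G^n$ constraints with law $\pp$, and give its edges exponential labels with mean $r_n$, all independently. We write $G^n_{\pp}(t)$ for the RDCP graph of this network at time~$t$.

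\subsection{RDCP on the Poisson weighted infinite tree (PWIT)}\label{ss:pwit}

The limit object lives on the following tree; see~\cite{AS} for background.

\begin{definition}[PWIT]
The vertices of the \textbf{PWIT} are the finite strings of positive integers. The root is the empty string $\rt$, and the children of $u$ are $u1,u2,\dots$. The labels of the edges from $u$ to $u1,u2,\dots$ are the successive points of a unit rate Poisson process on $(0,\infty)$, and $d(u)$ has law $\pp$. All these processes and constraints are independent.
\end{definition}

\begin{claim}[Finite pasts]\label{cl:past}
The PWIT is almost surely a network.
\end{claim}

This known fact is reproved in Section~\ref{ss:tree}. It shows that Definition~\ref{def:rdcp} applies to the PWIT. We write $G^\infty_{\pp}(t)$ for the component of $\rt$ in the resulting graph at time~$t$.

\subsection{Local weak convergence}\label{ss:lwc}

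Let $\mathcal{B}^R(\mathcal{G},v)$ be the $R$-neighborhood of $v$ in a graph $\mathcal{G}$, rooted at $v$, and let $\simeq$ denote isomorphism of rooted graphs. Our main goal is a new proof of the following result.

\begin{theorem}[Local weak limit of RDCP, {\cite[Theorem~1.12]{RSW}}]\label{thm:main}
Let $\{G^n\}$ be high degree almost regular, let $\pp$ be any probability distribution on $\mathbb{N}_+$, and let $\hat t\in[0,\infty]$. Then $G^n_{\pp}(\hat t)$ converges locally in probability to $(G^\infty_{\pp}(\hat t),\rt)$. That is, for every integer $R\ge1$ and every rooted graph $H$,
\begin{equation}\label{eq:main}
\frac{\bigl|\{v\in V(G^n):\mathcal{B}^R(G^n_{\pp}(\hat t),v)\simeq H\}\bigr|}{|V(G^n)|}
\ \stackrel{\prob}{\longrightarrow}\
\prob\bigl(\mathcal{B}^R(G^\infty_{\pp}(\hat t),\rt)\simeq H\bigr)
\quad\text{as }n\to\infty.
\end{equation}
\end{theorem}

Section~\ref{sec:main} contains the entire proof. It relies only on basic properties of Poisson processes, Fatou's lemma and Chebyshev's inequality.

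\subsection{Critical time}\label{ss:tc}

Let $F_{\pp}(t)$ be the expected degree of the root of $G^\infty_{\pp}(t)$. Following~\cite{RSW}, define the continuous and discrete \textbf{critical times} by
\[
\hat t_c:=\sup\bigl\{t\ge0:\ev|V(G^\infty_{\pp}(t))|<\infty\bigr\},
\qquad t_c:=F_{\pp}(\hat t_c)/2 .
\]
For bounded constraints that are at least $2$, the giant component of the RDCP on $K_n$ appears after about $t_cn$ accepted edges; see~\cite{WW} and~\cite[Proposition~1.20]{RSW}. Our proofs do not use this interpretation. With $D\sim\pp$ and an independent Poisson variable $Y_s$ of mean $s$, put
\[
\alpha:=\int_0^1 s\,\prob(Y_s\ge D-1)\dd s,
\qquad \beta:=\int_0^1\prob(Y_s\ge D)\dd s .
\]

\begin{theorem}[Critical times]\label{thm:tc}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $p_d=1$ for some $d\ge3$, then $t_c>1/2$.
\item Along any sequence of distributions with $p_1=0$ and $D\to\infty$ in probability, we have $\hat t_c-1\sim2\alpha$ and $t_c-1/2\sim\alpha-\beta$.
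\item If in addition $\ev[1/(D+1)!]=o(\ev[1/D!])$, then $\hat t_c-1\sim\frac2{\ee}\ev[1/D!]$ and $t_c-1/2\sim\frac1{\ee}\ev[1/D!]$.
\end{enumerate}
\end{theorem}

Part~(a) is the inequality asked for by Warnke and Wormald~\cite{WW}, which was obtained for large $d$ in~\cite{RSW}. Part~(c) contains their expansion $t_c=1/2+(1+o(1))/(\ee\,d!)$ for the $d$-process~\cite{RSW}.

\begin{remark}[The extra hypothesis in (c)]
The conclusion of (c) is stated in~\cite[Theorem~1.22]{RSW} without the extra hypothesis. The proof there uses it, and it cannot be dropped. For $p_2=1/m$ and $p_m=1-1/m$ we have $\alpha\sim(2/\ee-1/2)/m$ and $\ev[1/D!]\sim1/(2m)$. By~(b), the ratio of $\hat t_c-1$ to $\frac2{\ee}\ev[1/D!]$ then tends to $4-\ee\neq1$.
\end{remark}

\subsection{Related work}\label{ss:related}

\textbf{Earlier proofs.} The proof in~\cite[Section~2]{RSW} builds a two-phase exploration and a stationary branching random walk, couples them, bounds the size of the explored tree, and rules out three kinds of alarm. The final graph needs a further approximation, which rests on the solution of a recursive distributional equation. The two-root coupling needed for convergence in probability is given in outline.

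For $G^n=K_n$ and constant constraints, Harangi and M\'arton~\cite[Section~2.1 and Appendix~A]{HM} argue more directly. They start from the local limit of the Erd\H{o}s--R\'enyi graph of edges offered by a fixed time, and show that a large ball usually determines the decisions in a smaller one. For regular host graphs the corresponding input, convergence to the PWIT, appears in~\cite[Lemma~6.10]{NT}.

Our proof needs no convergence theorem for the host graph and no cutoff in time or depth. The new step is to take the past of the \emph{final} neighborhood as the only object of study, and to write down its density.

\smallskip
\textbf{Locality of greedy processes.} Counting paths with decreasing labels is a standard tool; see~\cite{NO,GG,KMMS} and~\cite[Remark~1.9]{RSW}. Our closed sets are a version of the influence blocking subgraphs of Gamarnik and Goldberg~\cite{GG}. The available children of Section~\ref{ss:tree} correspond to the thinned point process of~\cite{RSW}, and we take the name from~\cite{HM}.

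\smallskip
\textbf{One-sided bounds.} That a lower bound of total mass one implies convergence is the principle behind Scheff\'e's lemma. One-sided estimates have been used for other local limits, for example in~\cite{HNT,NPe}.

\smallskip
\textbf{Critical time.} Spectral methods are used in~\cite{RSW}, and in~\cite{RS} for the almost $2$-regular case. The formula for $F_{\pp}$ in Lemma~\ref{lem:paths} and a sharper form of~\eqref{eq:primed} appear in~\cite{RSW}. For constant constraints, the kernel in Lemma~\ref{lem:paths} appears after a time change in~\cite[Section~2.5]{HM}.

\subsection{Outline of the rest of this paper}

Section~\ref{sec:main} proves Claim~\ref{cl:past} and Theorem~\ref{thm:main}. Section~\ref{sec:tc} proves Theorem~\ref{thm:tc}, and depends only on Section~\ref{ss:tree}.

\section{Proof of local weak limit result}\label{sec:main}

In Section~\ref{ss:tree} we show that the PWIT has finite pasts and that all its vertices are saturated. A finite closed tree therefore certifies the neighborhood of the root at all times, and in Section~\ref{ss:cert} we compute the law of this certificate. In Section~\ref{ss:count} we show that pairs of certificates are asymptotically at least as frequent in $G^n$ as this law predicts. Section~\ref{ss:end} deduces the theorem.

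\subsection{Properties of the RDCP on the PWIT}\label{ss:tree}

We begin with a deterministic observation.

\begin{claim}[Restriction]\label{cl:restrict}
Let $W$ be a closed set in a network $G$. An edge of $W$ is accepted in the RDCP on $W$ if and only if it is accepted in the RDCP on $G$.
\end{claim}

\begin{proof}
For $e\in W$, the edges $f\prec e$ are the same in $W$ and in $G$. Use induction on the size of the past of $e$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:past}]
The labels are almost surely distinct. Consider the paths that start at a vertex $u$, move away from the root, and have decreasing labels, all at most $t$. The expected number of such paths with $k$ edges is the volume of $\{t\ge s_1>\dots>s_k>0\}$, which is $t^k/k!$. This is summable in $k$. So almost surely the union $U(u,t)$ of these paths is finite for all $u$ and all integers~$t$.

Given an edge $e$, let $P$ be the path from the root that ends with $e$, and let the integer $t$ exceed all labels on $P$. The finite set $U:=\bigcup_{u\in V(P)}U(u,t)$ contains $P$. At a vertex of $P$, it consists of all incident edges with label at most $t$. At any other vertex that it meets, it consists of the parent edge and all incident edges with smaller label. Hence $U$ is closed, and it contains the past of~$e$.
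\end{proof}

Call a non-root vertex $u$ \textbf{available} if fewer than $d(u)$ accepted edges at $u$ are earlier than its parent edge. Let $s$ be the label of the parent edge, and let $\mathcal{T}_u$ be the subtree formed by $u$ and its descendants. The edges of $\mathcal{T}_u$ with label less than $s$ form a closed set. By Claim~\ref{cl:restrict}, the availability of $u$ is therefore a function of $s$ and $\mathcal{T}_u$ alone.

\begin{lemma}[Saturation]\label{lem:sat}
Almost surely, every vertex of the PWIT is saturated.
\end{lemma}

\begin{proof}
Call $u$ \emph{starving} if it has fewer than $d(u)$ available children. This is a property of $\mathcal{T}_u$, which is a copy of the PWIT, so its probability $q$ does not depend on $u$. An unsaturated vertex accepts the edges to all its available children, and hence is starving. So it suffices to show that $q=0$.

The edge to a child can be accepted only if that child is available. Thus a starving non-root vertex is itself available. Now the children of the root are starving independently, each with probability $q$. If $q>0$, then almost surely infinitely many of them are available, so almost surely the root is not starving. This contradicts $q>0$.
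\end{proof}

\subsection{Certificates and their law}\label{ss:cert}

Fix $R\ge1$ for the rest of Section~\ref{sec:main}. For a vertex $v$ of a network $G$, let
\begin{itemize}
\item $B_G(v)$ be the set of vertices within distance $R$ of $v$ in the final graph,
\item $S_G(v)$ be the set of accepted edges that meet $B_G(v)$, and
\item $W_G(v)$ be the past of $S_G(v)$, viewed as a network rooted at $v$.
\end{itemize}
All three are finite, and $W_G(v)$ is connected.

\begin{definition}[Certificate]
A \textbf{certificate} is a finite tree network $C$ with a root $v$ such that, for the RDCP on $C$ itself, all vertices of $B_C(v)$ are saturated and $W_C(v)=C$.
\end{definition}

\begin{lemma}[Certificates determine neighborhoods]\label{lem:cert}
Let $C$ be a finite closed subtree of a network $G$, rooted at a vertex $v$.
\begin{enumerate}[label=(\alph*)]
\item If $C$ is a certificate, then $W_G(v)=C$, and at every time $t\in[0,\infty]$ the $R$-neighborhood of $v$ is the same in the RDCP on $C$ and in the RDCP on $G$.
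\item If $W_G(v)=C$ and all vertices of $B_G(v)$ are saturated in $G$, then $C$ is a certificate.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex of $C$ \emph{complete} if all edges at it that are accepted in $G$ belong to $C$. By Claim~\ref{cl:restrict}, a complete vertex has the same accepted edges in $C$ and in $G$. In~(a) the vertices of $B_C(v)$ are complete, since they reach their constraints inside $C$. In~(b) the vertices of $B_G(v)$ are complete, since $S_G(v)\subseteq C$.

In either case, induction on the distance from $v$ gives $B_C(v)=B_G(v)$ and $S_C(v)=S_G(v)$. As $C$ is closed, it follows that $W_C(v)=W_G(v)$. This proves (b) and the first part of~(a). For the second part, note that the $R$-neighborhood of $v$ at any time uses only edges of $S_C(v)=S_G(v)$.
\end{proof}

Name the root of a certificate $\rt$, and name the children of each vertex $u$ by $u1,u2,\dots$ in increasing order of their edge labels. This identifies the certificate, through a \emph{unique} isomorphism, with a triple $(T,d,x)$, where $T$ is a finite tree of strings, $d\in\mathbb{N}_+^{V(T)}$ and $x\in(0,\infty)^{E(T)}$. Let $\cC$ be the set of triples that arise. There are countably many pairs $(T,d)$. Given $(T,d)$, membership in $\cC$ depends only on the order of the labels, so it is a Borel condition on $x$.

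A certificate has no isolated vertex, since its root is saturated. For $C=(T,d,x)\in\cC$ we may thus define
\[
h_u:=\max\{x_e:u\in e\in E(T)\},\qquad h(C):=\sum_{u\in V(T)}h_u .
\]
Let $\nu$ be the measure on $\cC$ which, for each $(T,d)$, is $\prod_{u\in V(T)}p_{d(u)}$ times Lebesgue measure in~$x$. For Borel sets $A\subseteq\cC$ put
\[
\mu(A):=\int_A\ee^{-h(C)}\dd\nu(C).
\]

\begin{lemma}[Law of the certificate on the PWIT]\label{lem:law}
On the PWIT, $W(\rt)$ is almost surely a certificate, and its law is $\mu$. In particular, $\mu(\cC)=1$.
\end{lemma}

\begin{proof}
The first assertion follows from Claim~\ref{cl:past} and Lemmas~\ref{lem:sat} and~\ref{lem:cert}(b). Since $W(\rt)$ is closed, our naming of its vertices agrees with their names in the PWIT. It suffices to consider sets $A$ whose members share one pair $(T,d)$. By Lemma~\ref{lem:cert}(a), we have $W(\rt)\in A$ if and only if the subtree $T$ of the PWIT is closed and, with its labels and constraints, belongs to $A$.

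Let $u\in V(T)$ have $k$ children in $T$. The first $k$ points of the Poisson process at $u$ have joint density $\ee^{-y_u}$ on increasing $k$-tuples, where $y_u$ is the last of them ($y_u=0$ if $k=0$). The tree $T$ is closed exactly when, for every $u\in V(T)$, the next point at $u$ exceeds $h_u$. Given the labels of $T$, these events are independent with probabilities $\ee^{-(h_u-y_u)}$. Including its constraint, each vertex $u$ thus contributes the factor $p_{d(u)}\ee^{-h_u}$.
\end{proof}

\subsection{Counting certificates in the host graph}\label{ss:count}

Write $N=|V(G^n)|$, $r=r_n$ and $\Delta=(1+b_n)r$. Note that $N\ge(1-c_n)r\to\infty$. Call a vertex \emph{typical} if its degree lies in $(1\pm b_n)r$. Obtain $G'$ from $G^n$ by deleting every edge that has an atypical endpoint. An \textbf{embedding} of a forest $F$ is an injective map $V(F)\to V(G^n)$ that sends edges to edges of $G'$. Let $\emb(F)$ be the number of embeddings.

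\begin{lemma}[Counting forests]\label{lem:forest}
If $F$ is a fixed forest with two components and $m$ edges, then $\emb(F)\ge(1-o(1))N^2r^m$.
\end{lemma}

\begin{proof}
By Definition~\ref{def:hdar}, the degrees of the atypical vertices sum to at most
\[
(1+c_n)rN-(1-a_n)(1-b_n)rN=o(rN).
\]
So only $o(rN)$ edges are deleted. Hence $G'$ has maximum degree at most $\Delta$, and
\begin{equation}\label{eq:deficit}
\sum_{v\in V(G^n)}\bigl(\Delta-\deg_{G'}(v)\bigr)=o(rN).
\end{equation}
We use induction on $m$. For $m=0$ we have $\emb(F)=N(N-1)$. Otherwise let $y$ be a leaf of $F$, with neighbor $z$. An embedding of $F-y$ that sends $z$ to $v$ extends to $F$ in at least $\deg_{G'}(v)-m$ ways. For each $v$ there are at most $N\Delta^{m-1}$ such embeddings of $F-y$. Therefore
\[
\emb(F)\ge(\Delta-m)\emb(F-y)-N\Delta^{m-1}\sum_v\bigl(\Delta-\deg_{G'}(v)\bigr),
\]
and \eqref{eq:deficit} completes the induction.
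\end{proof}

For a Borel set $A\subseteq\cC$, let $Z_n(A)$ be the fraction of vertices $v\in V(G^n)$ such that $W_{G^n}(v)$ is a certificate belonging to $A$.

\begin{proposition}[Lower bound for pairs]\label{prop:lower}
For all Borel sets $A_1,A_2\subseteq\cC$,
\[
\liminf_{n\to\infty}\ev\bigl[Z_n(A_1)Z_n(A_2)\bigr]\ge\mu(A_1)\mu(A_2).
\]
\end{proposition}

\begin{proof}
Both $Z_n$ and $\mu$ are countably additive. By Fatou's lemma for sums, we may therefore assume that all members of $A_i$ share one pair $(T_i,d_i)$. Let $F$ be the disjoint union of $T_1$ and $T_2$, and let $m=|E(F)|$. For an embedding $\phi$ of $F$, let $\mathcal{E}_\phi$ be the event that
\begin{itemize}
\item for $i=1,2$, the labels and constraints pulled back by $\phi$ make $T_i$ a member of $A_i$, and
\item $\phi(F)$ is closed in $G^n$.
\end{itemize}
On $\mathcal{E}_\phi$ each of the vertex-disjoint trees $\phi(T_i)$ is closed. By Lemma~\ref{lem:cert}(a) it equals $W_{G^n}(v_i)$, where $v_i$ is the image of the root of $T_i$. The naming of a certificate is unique, so for a given pair $(v_1,v_2)$ at most one event $\mathcal{E}_\phi$ occurs. Hence
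\begin{equation}\label{eq:sum}
N^2\,\ev\bigl[Z_n(A_1)Z_n(A_2)\bigr]\ge\sum_\phi\prob(\mathcal{E}_\phi).
\end{equation}

Fix $\phi$ and identify $F$ with its image. We write $\prob(\mathcal{E}_\phi)$ as an integral over $A_1\times A_2$ with respect to $\nu\otimes\nu$. By independence, the integrand has one factor for each edge $e$ of $G^n$ that meets $V(F)$. If $e\in E(F)$, the factor is the density $r^{-1}\ee^{-x_e/r}$. If $e\notin E(F)$, closedness asks that its label exceed $\max_{u\in e\cap V(F)}h_u$, so the factor is $\exp(-\max_{u\in e\cap V(F)}h_u/r)$. In both cases the exponential is at least
\[
\prod_{u\in e\cap V(F)}\ee^{-h_u/r}.
\]
Every vertex of $F$ lies in an edge of $G'$, so it is typical and lies in at most $(1+b_n)r$ edges of $G^n$. Multiplying the factors gives
\begin{equation}\label{eq:single}
\prob(\mathcal{E}_\phi)\ge r^{-m}\prod_{i=1}^2\int_{A_i}\ee^{-(1+b_n)h(C)}\dd\nu(C).
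\end{equation}
Insert \eqref{eq:single} into \eqref{eq:sum}, and apply Lemma~\ref{lem:forest} and Fatou's lemma.
\end{proof}

\subsection{From the lower bound to convergence in probability}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A\subseteq\cC$ be Borel, and put $Z=Z_n(A)$, $Z'=Z_n(\cC\setminus A)$ and $a=\mu(A)$. Lemma~\ref{lem:law} gives $\mu(\cC)=1$ and $\mu(\cC\setminus A)=1-a$. Since $Z+Z'=Z_n(\cC)\le1$, we have
\[
Z\ge Z\,Z_n(\cC),\qquad 1-Z\ge Z'\,Z_n(\cC),\qquad Z-Z^2\ge ZZ'.
\]
Take expectations and apply Proposition~\ref{prop:lower} to the three right-hand sides. The first two inequalities give $\ev Z\to a$. The third then gives $\limsup\ev Z^2\le a-a(1-a)=a^2$. By Chebyshev's inequality,
\begin{equation}\label{eq:conv}
Z_n(A)\stackrel{\prob}{\longrightarrow}\mu(A)\qquad\text{for every Borel set }A\subseteq\cC .
\end{equation}

Now let $A$ be the set of certificates in whose RDCP the $R$-neighborhood of the root at time $\hat t$ is isomorphic to $H$. By Lemmas~\ref{lem:cert}(a) and~\ref{lem:law}, the right-hand side of \eqref{eq:main} equals $\mu(A)$. By Lemma~\ref{lem:cert}(a), the left-hand side lies between $Z_n(A)$ and $1-Z_n(\cC\setminus A)$. Both bounds tend to $\mu(A)$ in probability, by \eqref{eq:conv}.
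\end{proof}

\begin{remark}[Whole trajectories]
A certificate determines the $R$-neighborhood at all times, together with its labels and constraints. So \eqref{eq:conv} also gives the limiting frequency of every Borel property of the entire evolution of this neighborhood.
\end{remark}

\section{Bounds and asymptotics for the critical time}\label{sec:tc}

In this supplementary section we prove Theorem~\ref{thm:tc}. Section~\ref{ss:paths} derives two inequalities for $\hat t_c$ from a path count, and Section~\ref{ss:estimates} evaluates them.

\subsection{Counting accepted paths}\label{ss:paths}

Let $X_s$ be the number of available children of the root whose edge has label less than $s$. It is independent of $D=d(\rt)$. Put
\[
g_k(s):=\prob(X_s\le D-k),\qquad k=1,2 .
\]
A vertex $u$ whose parent edge has label $s$ is available exactly when it has fewer than $d(u)$ available children with label less than $s$. This has probability $g_1(s)$. By Poisson thinning, $X_s$ is Poisson with mean $\int_0^sg_1\le s$. In particular $\ee^{-s}\le g_1(s)\le1$. Both $g_1$ and $g_2$ are non-increasing.

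\begin{lemma}[Path formula]\label{lem:paths}
For $\ell\ge1$, the expected number of vertices of $G^\infty_{\pp}(t)$ at distance $\ell$ from the root is
\[
\int_{[0,t]^\ell}g_1(s_1)\,g_1(s_\ell)\prod_{i=1}^{\ell-1}g_2(s_i\vee s_{i+1})\dd s_1\cdots\mathrm{d}s_\ell .
\]
In particular, $F_{\pp}(t)=\int_0^tg_1(s)^2\dd s$.
\end{lemma}

\begin{proof}
The Mecke equation~\cite[Theorem~4.1]{LP} gives $\ev\sum_{z\in\eta}f(z,\eta\setminus\{z\})=\int\ev f(z,\eta)\,\kappa(\mathrm{d}z)$ for a Poisson process $\eta$ with diffuse $\sigma$-finite intensity $\kappa$ and measurable $f\ge0$. Apply it at $\ell$ successive levels to the process of pairs (label, subtree). We are left to integrate the probability that a path with labels $s_1,\dots,s_\ell$ is entirely accepted, when each of its vertices is the root of an independent PWIT.

Let $u$ lie in $k\in\{1,2\}$ path edges, the latest of which has label $s$. Say that $u$ \emph{has room} if it has at most $d(u)-k$ available children off the path with label less than $s$. These events are independent and have probabilities $g_k(s)$. If every $u$ has room, then each path edge is preceded at $u$ by at most $d(u)-1$ accepted edges, so the path is accepted. Conversely, if the path is accepted, then $u$ is below its constraint until time $s$. It then accepts the edges to all those children as well as its $k$ path edges, so it has room.
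\end{proof}

\begin{lemma}[Two inequalities for $\hat t_c$]\label{lem:two}
For $0<t<\infty$,
\[
\int_0^t2s\,g_2(s)\dd s\le t\quad\text{if }t\le\hat t_c,
\qquad\quad
\int_0^t2s\,g_2(s)^2\dd s\ge1\quad\text{if }t\ge\hat t_c .
\]
In particular, $\hat t_c\ge1$.
\end{lemma}

\begin{proof}
Let $U_1,U_2,\dots$ be independent and uniform on $[0,t]$, and put $\xi_i=t\,g_2(U_i\vee U_{i+1})$. By Lemma~\ref{lem:paths} and the bounds on $g_1$, the expected size of $G^\infty_{\pp}(t)$ is finite if and only if $\sum_\ell\ev[\xi_1\cdots\xi_\ell]<\infty$. We have
\[
(\ev\xi_1)^\ell\le\ev[\xi_1\cdots\xi_\ell]\le(\ev\xi_1^2)^{\ell/2}.
\]
The lower bound is Harris's inequality: non-increasing functions of independent variables are non-negatively correlated. The upper bound is Cauchy--Schwarz for the products over odd and over even $i$, each of which has independent factors. Finally, $\ev\xi_1=t^{-1}\int_0^t2s\,g_2(s)\dd s$ and $\ev\xi_1^2=\int_0^t2s\,g_2(s)^2\dd s$. This proves both claims for $t\ne\hat t_c$, and continuity covers $t=\hat t_c$.
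\end{proof}

\subsection{Estimates of the critical time}\label{ss:estimates}

Comparing consecutive Poisson probabilities gives
\begin{equation}\label{eq:ratio}
\prob(Y_s\ge d)\le\frac sd\,\prob(Y_s\ge d-1)\qquad(d\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
Write $\varepsilon_k=1-g_k$ and $t=\hat t_c$.

(a) For $0<s\le3/2$, the mean of $X_s$ lies in $(0,d/2]$. So \eqref{eq:ratio} gives $0<2\varepsilon_1(s)\le\varepsilon_2(s)$, and hence $g_2(s)<g_1(s)^2$. If $t\le3/2$, then Lemma~\ref{lem:two} and $s\,g_2(s)\le\int_0^sg_2$ give
\[
1\le\int_0^t2s\,g_2(s)^2\dd s\le\Bigl(\int_0^tg_2(s)\dd s\Bigr)^2<F_{\pp}(t)^2 .
\]
If $t>3/2$, then $\varepsilon_1(s)\le\prob(Y_s\ge3)\le s^3/6$ gives $F_{\pp}(t)\ge\int_0^{3/2}(1-s^3/3)\dd s=69/64>1$.

(b) On $[0,2]$ we have $\varepsilon_1\le\varepsilon_2\le\prob(Y_2\ge D-1)=o(1)$. So $\int_0^22s\,g_2(s)\dd s\to4$, and Lemma~\ref{lem:two} shows that eventually $1\le t<2$. With $I:=\int_0^t2s\,\varepsilon_2(s)\dd s=o(1)$, the same lemma gives
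\[
t^2-t\le I,\qquad t^2-1\ge(2-o(1))I .
\]
Hence $t-1\sim I$. Also $F_{\pp}(t)=t-(2-o(1))\int_0^t\varepsilon_1$. The interval $[1,t]$ contributes $o(t-1)$ to both $I$ and $\int_0^t\varepsilon_1$. Writing $\alpha':=\int_0^1s\,\varepsilon_2(s)\dd s$ and $\beta':=\int_0^1\varepsilon_1(s)\dd s$, we obtain
\begin{equation}\label{eq:primed}
\hat t_c-1\sim2\alpha',\qquad t_c-1/2=\alpha'-\beta'+o(\alpha'+\beta').
\end{equation}
It remains to replace $X_s$ by $Y_s$. For $s\le1$, their means differ by $\int_0^s\varepsilon_1\le\beta'$. For $u\le1$, the derivatives in $u$ of $\prob(Y_u\ge D-1)$ and $\prob(Y_u\ge D)$ are $\prob(Y_u=D-2)$ and $\prob(Y_u=D-1)$. Both are at most $\prob(Y_1\ge D-2)=o(1)$. Thus $\alpha-\alpha'$ and $\beta-\beta'$ are $o(\beta')$. Since $\beta\le\alpha/2$ by \eqref{eq:ratio}, the claim follows from \eqref{eq:primed}.

(c) Let $\alpha_d$ be the value of $\alpha$ when $p_d=1$. By \eqref{eq:ratio}, as $d\to\infty$,
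\[
\alpha_d\sim\int_0^1\frac{\ee^{-s}s^d}{(d-1)!}\dd s\sim\frac1{\ee\,d!}.
\]
In general $\alpha=\ev[\alpha_D]$, and $\beta\le\ev[\alpha_D/D]$ by \eqref{eq:ratio}. The extra hypothesis gives $p_k=o(\ev[1/D!])$ for each fixed $k$. Hence $\alpha\sim\ev[1/D!]/\ee$ and $\beta=o(\alpha)$, and (b) completes the proof.
\end{proof}

\end{document}
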